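# Existence of an undamped scissors mode of finite amplitude in a trapped Bose-Einstein condensed gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional Gross-Pitaevskii equation has exactly periodic scissors oscillations of finite amplitude. The result holds in every anisotropic harmonic trap, with no arithmetic condition on the trap frequencies. It holds for almost every interaction strength, however large, and for a set of amplitudes of density one at zero. The angle of the cloud follows a single undamped cosine for all time, up to an error of third order in the amplitude, and has no component at the rigid body frequency.

PACS numbers: 03.75.Kk, 05.45.-a, 02.30.Jr

Motion that persists without dissipation is a defining feature of a superfluid. Following a proposal of Guéry-Odelin and Stringari [1], Maragò et al. [2] looked for such motion in the scissors mode of a trapped gas. A thermal cloud oscillated at the two frequencies $\omega_z\pm\omega_x$, whereas a condensate oscillated at one frequency with no visible damping over about 27 periods. The theory of this undamped motion is linear. At finite amplitude the collective modes exchange energy, even at zero temperature, and this has been observed [3] and studied by hydrodynamic, variational and numerical methods [4–6]. These studies do not decide whether the full Gross-Pitaevskii (GP) equation admits a scissors oscillation that lasts for ever. Exactly periodic motions are known when a symmetry enforces them, as for the dipole mode and the two-dimensional breathing mode [7]. Kolmogorov-Arnold-Moser theory gives further recurrent solutions in a harmonic trap, in one dimension [8] and in higher dimensions [9], but for weak nonlinearity and with a term added to the equation to supply parameters. The related linear theory [10] treats small periodic or quasi-periodic perturbations of an isotropic trap. Here we construct periodic scissors oscillations of the unmodified equation, about a condensate of any size, in any anisotropic harmonic trap.

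We put $\hbar=m=1$ and consider

$$i\partial_t\psi=(H+g|\psi|^2)\psi,\qquad H=-\tfrac12\Delta+\tfrac12(\omega_x^2x^2+\omega_y^2y^2+\omega_z^2z^2),\tag{1}$$

with $\int|\psi|^2=1$. The coupling $g>0$ is $4\pi$ times the product of the atom number and the scattering length. The angle $\theta$ of the cloud is defined by $\tan2\theta=2\langle xz\rangle/\langle x^2-z^2\rangle$ with $|\theta|<\pi/4$. Let $\lambda(g)$ be the scissors frequency of Bogoliubov theory, defined in Lemma 1. It equals $\omega_x+\omega_z$ at $g=0$, and the hydrodynamic approximation for large $g$ replaces it by $(\omega_x^2+\omega_z^2)^{1/2}$ [1].

**Theorem.** *Let $0<\omega_x<\omega_z$ and $\omega_y>0$. For almost every $g>0$ there is a set $\Theta_g$ of amplitudes with*

$$\lim_{\delta\downarrow0}\ \delta^{-1}\,|\Theta_g\cap(0,\delta)|=1$$

*and the following property. For each $\theta_0\in\Theta_g$, Eq. (1) has a classical solution $\psi=g^{-1/2}e^{-i\mu t}U(\Omega t,\mathbf r)$, with $U$ of period $2\pi$ in its first argument and $\psi(0)$ real, such that*

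$$\Omega=\lambda(g)+O(\theta_0^2),\qquad \sup_{t\in\mathbb R}|\theta(t)-\theta_0\cos\Omega t|=O(\theta_0^3).\tag{2}$$

*The spectrum of $\theta(t)$ contains only odd multiples of $\Omega$, and $\Omega>\omega_z-\omega_x$. The constants depend on $g$ and on the trap.*

The obstacle is resonance. The harmonic $\ell\Omega$ meets of order $\ell^2$ modes per unit frequency, so in a general trap every high harmonic is nearly resonant. We use a truncated Newton iteration of the kind introduced by Craig and Wayne and by Bourgain [11], and control its small divisors by the eigenvalue variation used by Berti and Bolle [12]. The main new step is Lemma 3, which separates the resonances of different harmonics whatever the trap frequencies are.

The starting point is the ground state. For each $g>0$ there is a unique positive GP minimizer $\phi$ with $\int\phi^2=g$ [13]. It solves $(H+\phi^2)\phi=\mu\phi$, is a Schwartz function and is even in each coordinate. Put

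$$L_-=H-\mu+\phi^2,\qquad L_+=H-\mu+3\phi^2 .$$

Then $L_-\ge0$ with kernel spanned by $\phi$, and $L_+>0$. By the implicit function theorem, $\phi^2$ and $\mu$ are analytic in $g\ge0$, and $dg/d\mu=2\langle\phi,L_+^{-1}\phi\rangle>0$. We may therefore use $g$ or $\mu$ as the variable.

Call a function *even* if it is even in $x,y,z$, and *odd* if it is odd in $x$, odd in $z$ and even in $y$. For $\ell\ge1$ define, on pairs of functions with the parity of $\ell$,

$$M_\ell(\Omega)=\begin{pmatrix}H-\mu+2\phi^2-\ell\Omega&\phi^2\\ \phi^2&H-\mu+2\phi^2+\ell\Omega\end{pmatrix}.$$

A pair $\frac12(p+q,\,p-q)$ lies in its kernel exactly when $L_+p=\ell\Omega q$ and $L_-q=\ell\Omega p$. We write $e_n$, $n\in\mathbb N_0^3$, for the eigenfunctions of $H$, with energies $E_0+\omega\cdot n$.

**Lemma 1.** *(a) Let $\lambda$ be the least $\Omega>0$ for which $M_1(\Omega)$ has a kernel. This kernel is one-dimensional, with $p,q>0$ in the quadrant $x,z>0$. The function $\lambda(g)$ is analytic, and $\lambda\ge\omega_z$.*

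*(b) For $g>0$ outside a countable set $Z$, we have $\lambda'(g)\ne0$, and $M_\ell(\lambda)$ is invertible for every $\ell\ge2$.*

*(c) $\int(x^2-z^2)\phi^2>0$.*

*Proof.* (a) On odd functions $L_\pm$ act as strictly positive Dirichlet operators on the quadrant. Hence $L_-^{-1}L_+^{-1}$ is compact and positivity improving. By the Perron-Frobenius (Jentzsch) theorem its largest eigenvalue $\lambda^{-2}$ is algebraically simple, with eigenfunction $q>0$. Then $p=\lambda L_+^{-1}q>0$, and simplicity gives analyticity.

The GP equation gives $L_-(z\phi)=-\partial_z\phi$ and $L_+(-\partial_z\phi)=\omega_z^2z\phi$. In particular $-\partial_z\phi>0$ for $z>0$. The Green functions of the quadrant are dominated by those of the half-space $z>0$. So $\lambda^{-2}q\le L_-^{-1}L_+^{-1}q$ with the half-space operators on the right. Pairing with $-\partial_z\phi$ gives $\lambda^{-2}\le\omega_z^{-2}$.

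(b) For small $g$ we have $\phi^2=ge_0^2+O(g^2)$ and $\mu=E_0+gI_0+O(g^2)$, where $I_0=\int e_0^4$. Since $\int e_0^2e_{(1,0,1)}^2=I_0/4$, first-order perturbation theory gives

$$\lambda=\omega_x+\omega_z-\tfrac12gI_0+O(g^2).$$

Thus $\lambda'$ has only isolated zeros. At $g=0$ the kernel of $M_\ell(\lambda)$ lies in the upper component. On that component the $g$-derivative of $M_\ell(\lambda(g))$ is $2e_0^2+(\ell/2-1)I_0$, which is positive for $\ell\ge2$. So $M_\ell(\lambda)$ is invertible for small $g>0$. By the analytic Fredholm theorem it is then invertible outside a discrete set. Take the union of these sets over $\ell$.

(c) Applying $x\partial_z-z\partial_x$ to the GP equation gives

$$(x\partial_z-z\partial_x)\phi=-(\omega_z^2-\omega_x^2)L_+^{-1}(xz\phi).$$

Multiply by $2xz\phi$ and integrate by parts. The result is

$$\int(x^2-z^2)\phi^2=2(\omega_z^2-\omega_x^2)\langle xz\phi,L_+^{-1}xz\phi\rangle>0.\qquad\square$$

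We look for $U(\tau)=\sum_{\ell\in\mathbb Z}u_\ell e^{-i\ell\tau}$, where $u_\ell$ is real and has the parity of $\ell$. Let $\Lambda$ be multiplication by $\ell$, and let $P_N$ project onto $|\ell|\le N$. Equation (1) becomes

$$F(U):=(H-\mu-\Omega\Lambda)U+|U|^2U=0 .$$

Fix $r=1704$ and $s=5118$; no attempt is made to optimize these numbers. Define

$$\|U\|^2=\sum_\ell\|u_\ell\|_{L^2}^2,\qquad \|U\|_X^2=\sum_\ell\langle\ell\rangle^{2s}\|H^{s/2}u_\ell\|_{L^2}^2,$$

where $\langle\ell\rangle=(1+\ell^2)^{1/2}$. Inner products and operator norms refer to the first norm. The norm $\|H^{s/2}f\|_{L^2}$ is equivalent to the sum of the $L^2$ norms of $\mathbf r^\alpha\partial^\beta f$ over $|\alpha|+|\beta|\le s$ (see [10]). Hence $X$ is a real Hilbert space of bounded functions, closed under conjugation, and an algebra. The derivative of the cubic term is the symmetric operator

$$W_Uh=2|U|^2h+U^2\bar h .$$

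If $U=P_NU$, then $W_U$ changes $|\ell|$ by at most $2N$.

Fix $g_*\notin Z$, with chemical potential $\mu_*$, and put $\Omega_*=\lambda(\mu_*)$. Let $\xi=p\cos\tau-iq\sin\tau$ be the scissors mode at $g_*$, normalized by $\|\xi\|=1$. For small $\varepsilon>0$ we first solve the modified equation

$$G(U):=F(U)+(\langle\xi,U\rangle-\varepsilon)\,\xi=0,\tag{3}$$

with $\mu$ and $\Omega$ as independent parameters. Afterwards we choose $\mu$ so that the added term vanishes. The linearization of $G$ is

$$\mathcal L_U=H-\mu-\Omega\Lambda+W_U+\xi\langle\xi,\cdot\rangle .$$

At the ground state $\phi=\phi_\mu$ it splits into the blocks $L_+$, $M_1+\xi\langle\xi,\cdot\rangle$ and $M_\ell$ for $\ell\ge2$. By Lemma 1 each block is invertible at $(\mu_*,\Omega_*)$.

Near that point put $U^{(1)}=\mathcal L_\phi^{-1}\xi$ and $\beta(\mu,\Omega)=\langle\xi,U^{(1)}\rangle-1$. On the curve $\Omega=\lambda(\mu)$ the function $U^{(1)}$ is the scissors mode $\xi_\mu$, normalized by $\langle\xi,\xi_\mu\rangle=1$. So $\beta=0$ on this curve. At $(\mu_*,\Omega_*)$,

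$$\partial_\Omega\beta=\langle\xi,\Lambda\xi\rangle=\int pq>0,\qquad \partial_\mu\beta=-\lambda'(\mu_*)\,\partial_\Omega\beta\ne0 .$$

The constants are now chosen in the following order. Put $\kappa=2/|\lambda'(\mu_*)|$. On a fixed neighbourhood of $(\mu_*,\Omega_*)$ choose $C_1$, $C_2$ and an integer $\ell_0$ with

$$C_1\ge\kappa(1+\|\partial_\mu W_\phi\|)+1,\qquad C_2\ge2(\|W_\phi\|+1)/\Omega,$$

$$\ell_0\ge\max\{3,\ 2(C_1+1),\ 4C_2,\ 2(\mu+1)/\Omega\}.\tag{4}$$

Then choose a closed rectangle $\mathcal P=J\times I$ about $(\mu_*,\Omega_*)$, so small that:

- $\mathcal L_\phi$ is invertible on the harmonics $|\ell|\le\ell_0$ throughout $\mathcal P$;
- $0<\sup|\partial_\Omega\beta|\le\frac34\kappa\inf|\partial_\mu\beta|$ on $\mathcal P$;
- $\lambda$ is monotone on $J$, and $I$ lies in the interior of $\lambda(J)$.

From now on $(\mu,\Omega)\in\mathcal P$ and $U$ lies in a fixed bounded subset of $X$. Constants $C$ may depend on these choices, but not on $\varepsilon$ or on the scales $N$ and $T$, which are large.

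We next estimate the coupling between modes. Label the basis functions $e_ne^{-i\ell\tau}$ by sites $j=(\ell,n)$, and put

$$d_j=E_0+\omega\cdot n-\mu-\ell\Omega,\qquad v_j=v_n=\prod_i(1+n_i)^{1/2}.$$

Group the sites into cells $a=(a_0,a_1,a_2,a_3)\in\mathbb N_0^4$, defined by $|\ell|=a_0$ and $\lfloor\sqrt{n_i}\rfloor=a_i$. Distances between cells are taken in the maximum norm. Within a cell, $v_j$ and the number of sites are both comparable to $\prod_{i\ge1}(1+a_i)$. Thus $\sum_{j\in a}v_j^{-1}\le C$. The following lemma uses a standard commutator argument, as in [10].

**Lemma 2.** *For $j\in a$ and $j'\in b$,*

$$|(W_U)_{jj'}|\le C(v_jv_{j'})^{-1/2}\langle a-b\rangle^{-r}.$$

*Proof.* The one-dimensional Hermite function of index $k$ is bounded by $C(1+k)^{-1/4}$ for $|x|\le c\sqrt k$, and by $C$ everywhere [14]. It is therefore bounded by $C(1+k)^{-1/4}\langle x\rangle^{1/2}$. With the ladder relations this gives, for $0\le k\le r$,

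$$|\partial_i^ke_n|\le C(1+n_i)^{k/2}v_n^{-1/2}\langle\mathbf r\rangle^{3/2}.$$

Let $H_i$ be the oscillator in direction $i$, and let $f$ be a multiplication operator. The $r$-fold commutator of $H_i$ with $f$ is a differential operator in that direction of order at most $r$. Its coefficients are derivatives of $f$ of order at most $2r$, multiplied by polynomials of degree at most $r$. Since $s\ge3r+5$,

$$|n_i-n_i'|^r\,|\langle e_n,fe_{n'}\rangle|\le C(1+n_i')^{r/2}(v_nv_{n'})^{-1/2}\|H^{s/2}f\|_{L^2}.$$

Without commutators we get $|\langle e_n,fe_{n'}\rangle|\le C(v_nv_{n'})^{-1/2}\|H^{s/2}f\|_{L^2}$. Now use $|n_i-n_i'|\ge c(1+n_i')^{1/2}|\sqrt{n_i}-\sqrt{n_i'}|$. Apply the result to $f=(|U|^2)_{\ell-\ell'}$ and $f=(U^2)_{\ell+\ell'}$, for which $\|H^{s/2}f\|_{L^2}\le C\langle a_0-b_0\rangle^{-s}$. $\square$

At scale $T$, call a cell $a$ *resonant* if $T<a_0\le2T$ and

$$\gamma_a:=\sum_{j\in a}\frac1{v_j|d_j|}>T^{-1/10}.$$

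Put $R=T^{1/100}$.

**Lemma 3.** *There is a set $\mathcal E_T\subset I$ of measure at most $T^{-1/5}$ with the following property. If $\Omega\notin\mathcal E_T$ and $\mu\in J$, any two resonant cells $a,b$ with $|a-b|\le R$ have $a_0=b_0$.*

The idea is a counting argument of the covering type used in additive combinatorics [15]. If the oscillator levels pile up, the resonances are strong, but there are then few distinct level differences for a multiple of $\Omega$ to match.

*Proof.* Consider a lattice box $B=\{n\in\mathbb Z^3:|n_i|\le L_i\}$, where the $L_i$ are powers of two between $1$ and $T$. Let $B^{(2)}$ and $B^{(3)}$ be the boxes with doubled and tripled sides, and put $S=L_1L_2L_3/\max_iL_i$. Fixing the two shorter coordinates shows that at most $CS$ points of $B^{(3)}$ have $\omega\cdot n$ in a given interval of length $7$.

Let $\nu(\eta)$ be the largest number of points of $B$ with $\omega\cdot n$ in a closed interval of length $\eta$. Choose the smallest $\eta\in\{1,\frac12,\frac14,\dots\}$ for which $\nu(\eta)\le T^{1/4}S\eta$. It exists, because the inequality holds at $\eta=1$ and fails for all small $\eta$. Since $\nu(\eta)\ge\nu(\eta/2)$, minimality gives

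$$\tfrac12T^{1/4}S\eta<\nu(\eta)\le T^{1/4}S\eta.\tag{5}$$

Suppose a real number $w$ is at distance at least $\eta$ from $\omega\cdot B$. Dividing the line into intervals of length $\eta$ and using the upper bound in (5), we find

$$\sum_{n\in B}\frac1{|\omega\cdot n-w|}\le\frac{2\nu(\eta)}\eta\sum_{k=1}^{|B|}\frac1k\le CT^{1/4}S\log T.\tag{6}$$

Let $Y_B$ be the set of real numbers at distance less than $2\eta$ from $\omega\cdot B^{(2)}$. Choose $\nu(\eta)$ points of $B$ with $\omega\cdot n\in[w_0,w_0+\eta]$. Adding these points to a point of $B^{(2)}$ shows that

$$\nu(\eta)\,\mathbf 1_{Y_B}(w)\le\#\{n\in B^{(3)}:|w+w_0-\omega\cdot n|\le3\eta\}.$$

Integrate over a unit interval and use the lower bound in (5). The part of $Y_B$ in that interval has measure at most $CS\eta/\nu(\eta)\le CT^{-1/4}$.

Define $\mathcal E_T$ as the set of $\Omega\in I$ such that $k\Omega\in Y_B$ for some box $B$ and some integer $1\le k\le R$. There are $O(\log^3T)$ boxes, so

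$$|\mathcal E_T|\le CRT^{-1/4}\log^3T\le T^{-1/5}.$$

Now let $a,b$ be resonant, with $|a-b|\le R$. Their sites with $\ell<0$ contribute only $O(1/T)$ to $\gamma_a$ and $\gamma_b$. Some site of $a$ has $|d_j|\le CT^{1/10}$, so $\max_{i\ge1}a_i$ is comparable to $T^{1/2}$. Choose the box with

$$8R^2(1+a_i)\le L_i<16R^2(1+a_i),$$

and put $n^*=(a_1^2,a_2^2,a_3^2)$. The indices $n$ of both cells lie in $n^*+B$. They satisfy $v_n\ge cR^{-3}\prod_{i\ge1}(1+a_i)$, and hence $S/v_n\le CR^7T^{-1/2}$.

Put $w_a=\mu-E_0+a_0\Omega-\omega\cdot n^*$. If $w_a$ were at distance at least $\eta$ from $\omega\cdot B$, then (6) would give

$$\gamma_a\le C/T+CR^7T^{-1/4}\log T<T^{-1/10},$$

which is false. So $w_a$ is at distance less than $\eta$ from $\omega\cdot B$. The same holds for $w_b=w_a+(b_0-a_0)\Omega$. Therefore $|a_0-b_0|\Omega\in Y_B$, and $\Omega\notin\mathcal E_T$ forces $a_0=b_0$. $\square$

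This separation prevents a disturbance from spreading to high harmonics. Write $\mathcal L=P_{20N}\mathcal L_UP_{20N}$, acting on the range of $P_{20N}$.

**Lemma 4.** *If $T\le10N$, $\Omega\notin\mathcal E_T$ and $\mathcal L$ is invertible, then*

$$\|(1-P_{2T})\mathcal L^{-1}P_T\|\le CT^{-17}\|\mathcal L^{-1}\|^2 .$$

*Proof.* Let $\mathcal Lh=f$ with $f=P_Tf$, and put $A_a=\sum_{j\in a}v_j^{-1/2}|h_j|$. By the Cauchy-Schwarz inequality, $\|A\|_{\ell^2}\le C\|h\|$. In the strip $T<|\ell|\le2T$ we have $d_jh_j=-(W_Uh)_j$. For a nonresonant cell in the strip, Lemma 2 therefore gives

$$A_a\le CT^{-1/10}\sum_b\langle a-b\rangle^{-r}A_b .$$

Let $\mathcal S$ consist of the resonant cells and all cells outside the strip. Let $\alpha(t)$ be the $\ell^2$ norm of $A$ over the cells at distance greater than $t$ from $\mathcal S$. Split the sum at $|a-b|=R/680$ and use Young's inequality:

$$\alpha(t+R/680)\le CT^{-1/10}\big(\alpha(t)+R^{4-r}\|h\|\big).$$

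Since $R^{4-r}=T^{-17}$, applying this 170 times gives $\alpha(R/4)\le CT^{-17}\|h\|$.

Divide $\mathcal S$ into $\mathcal S_+$, where $a_0>3T/2$, and the remainder $\mathcal S_-$. By Lemma 3 these sets are more than $R$ apart. Let $\Pi$ project onto the cells within distance $R/2$ of $\mathcal S_+$. Then $1-P_{2T}\le\Pi\le1-P_T$.

The commutator $[W_U,\Pi]$ connects only cells on opposite sides of the boundary of this region. If two such cells are within $R/4$ of each other, both are more than $R/4$ from $\mathcal S$. Lemma 2 and Young's inequality give

$$\|[W_U,\Pi]h\|\le C\alpha(R/4)+CR^{4-r}\|h\|\le CT^{-17}\|h\|.$$

The other terms of $\mathcal L$ commute with $\Pi$, and $\Pi f=0$. Hence $\mathcal L\Pi h=P_{20N}[W_U,\Pi]h$, and the claim follows. $\square$

**Lemma 5.** *There is a number $K>0$, depending only on $s$, such that $\mathcal Lh=f$ implies*

$$\|h\|_X\le N^{-2}\|f\|_X+N^K\|h\| .$$

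*Proof.* Put $\|h\|_t=\|H^{t/2}h\|$. The operator $W_U$ is bounded in these norms for $0\le t\le s$. The equation therefore gives, successively for even $t\le s$,

$$\|h\|_{t+2}\le\|f\|_t+CN\|h\|_t .$$

By the spectral theorem, $\|h\|_s\le\delta\|h\|_{s+2}+\delta^{-s/2}\|h\|$. Taking $\delta=N^{-s-3}$ gives

$$\|h\|_s\le2N^{-s-3}\|f\|_s+2N^{s(s+3)/2}\|h\| .$$

Finally, $\|h\|_X\le(21N)^s\|h\|_s$. $\square$

The following procedure solves Eq. (3). For a function of $(\mu,\Omega)$, let $[\,\cdot\,]$ denote its supremum plus its Lipschitz constant in the norm $\|\cdot\|$. Define $[\,\cdot\,]_X$ in the same way. Start from

$$U_0=\phi_\mu+\varepsilon U^{(1)}+\varepsilon^2U^{(2)}+\varepsilon^3U^{(3)},$$

choosing the coefficients so that (3) holds through order $\varepsilon^3$. This requires $\mathcal L_\phi^{-1}$ only for $|\ell|\le3$. The term $U^{(2)}$ has harmonics $0,\pm2$, and $U^{(3)}$ has harmonics $\pm1,\pm3$. The coefficients are smooth on $\mathcal P$, and $[G(U_0)]_X\le C\varepsilon^4$. Put

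$$K_1=K+25,\qquad N_k=20^k\lfloor\varepsilon^{-1/(4K_1)}\rfloor,\qquad\mathcal P_0=\mathcal P .$$

We construct functions $U_k=P_{N_k}U_k$ on all of $\mathcal P$, with $[U_k-U_0]_X\le C\varepsilon^{7/2}$. We also construct decreasing sets $\mathcal P_k$ on which $f_k=G(U_k)$ satisfies

$$[f_k]\le\varepsilon^{7/2}N_k^{-K_1},\qquad[f_k]_X\le\varepsilon^{7/2}N_k^{-12}.\tag{7}$$

These bounds hold at $k=0$ when $\varepsilon$ is small.

Given $U_k$, write $N=N_k$ and $\mathcal L_k=P_{20N}\mathcal L_{U_k}P_{20N}$. Let $\mathcal P_{k+1}$ be the part of $\mathcal P_k$ where

$$\Omega\notin\mathcal E_{3N}\cup\mathcal E_{8N}\quad\text{and}\quad\|\mathcal L_k^{-1}\|\le N^5.\tag{8}$$

On this set define $h=-\mathcal L_k^{-1}f_k$. Since $f_k=P_{3N}f_k$, condition (8) and Lemma 4 with $T=3N$ give

$$\|h\|\le N^5[f_k],\qquad\|(1-P_{6N})h\|\le CN^{-7}[f_k].$$

Let $D$ denote the difference between the values at two points of $\mathcal P_{k+1}$, divided by their distance. Then

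$$\mathcal L_k\,Dh=-Df_k-(D\mathcal L_k)h,\tag{9}$$

with $\mathcal L_k$ taken at one point and $h$ at the other. The operator $D\mathcal L_k$ has norm at most $CN$ in both spaces, and changes $|\ell|$ by at most $2N$. Split $h$ at $|\ell|=6N$. The right side of (9) is then the sum of a term supported in $|\ell|\le8N$, of norm at most $CN^6[f_k]$, and a term of norm at most $CN^{-6}[f_k]$. Apply Lemma 4 with $T=8N$ to the first term and (8) to the second. This gives

$$[h]\le CN^{11}[f_k],\qquad[(1-P_{16N})h]\le CN^{-1}[f_k].\tag{10}$$

Lemma 5, applied to $h$ and to (9), gives

$$[h]_X\le C\big(N^{-2}[f_k]_X+N^{K+11}[f_k]\big)\le C\varepsilon^{7/2}N^{-14}.\tag{11}$$

Extend $h$ to $\mathcal P$, with values in $P_{20N}X$, by Kirszbraun's theorem followed by projection onto a ball. This preserves (11). (If $\mathcal P_{k+1}$ is empty, take $h=0$.) Set $U_{k+1}=U_k+h$. On $\mathcal P_{k+1}$,

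$$f_{k+1}=(1-P_{20N})W_{U_k}(1-P_{16N})h+2U_k|h|^2+\bar U_kh^2+|h|^2h .$$

Consequently

$$[f_{k+1}]_X\le C[h]_X,\qquad[f_{k+1}]\le CN^{-1}[f_k]+C[h]_X[h]\le CN^{-1}[f_k].$$

Since $N_{k+1}=20N$ and $N$ is large, (7) holds at step $k+1$. The bounds (11) are summable, which closes the induction. The limit $U=\lim U_k$ exists on $\mathcal P$ and satisfies

$$[U-U_0]_X\le C\varepsilon^{7/2}.\tag{12}$$

It solves Eq. (3) on $\mathcal P_\infty=\bigcap_k\mathcal P_k$.

To return to the GP equation we need $\langle\xi,U\rangle=\varepsilon$. By (12),

$$\varepsilon^{-1}\langle\xi,U\rangle-1=\beta(\mu,\Omega)+O(\varepsilon^2),$$

and the error is also $O(\varepsilon^2)$ in Lipschitz norm. By the choice of $\mathcal P$, this expression has a unique zero $\mu=m(\Omega)$ for each $\Omega\in I$. Moreover $m=\lambda^{-1}+O(\varepsilon^2)$, and $m$ has Lipschitz constant at most $\kappa$. Every point of this curve that lies in $\mathcal P_\infty$ gives a solution of $F(U)=0$.

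**Lemma 6.** *The set of $\Omega\in I$ with $(m(\Omega),\Omega)\notin\mathcal P_\infty$ has measure at most $C\varepsilon^\sigma$, where $\sigma=1/(20K_1)$.*

*Proof.* Restrict $\mathcal L_k$ to the curve. For small $\varepsilon$, the definition of $C_1$ gives

$$\|\mathcal L_k(\Omega')-\mathcal L_k(\Omega)+(\Omega'-\Omega)\Lambda\|\le C_1|\Omega'-\Omega|.\tag{13}$$

Suppose $\mathcal L_kh=\zeta h$, with $\|h\|=1$ and $|\zeta|\le N_k^{-5}$. We have $\|W_{U_k}-W_\phi\|\le C\varepsilon$, and $\mathcal L_\phi$ is block diagonal and uniformly invertible for $|\ell|\le\ell_0$. Hence $\|P_{\ell_0}h\|\le1/4$ for small $\varepsilon$.

Let $h_-$ be the part of $h$ with $\ell<-\ell_0$. There $d_j-\zeta\ge\Omega|\ell|/2$ by (4). The eigenvalue equation therefore gives $\|\Lambda h_-\|\le C_2$, and so $\|h_-\|\le1/4$. At least $7/8$ of the weight of $h$ thus lies at $\ell>\ell_0$, and

$$\langle h,\Lambda h\rangle\ge\ell_0\left(\tfrac78-\tfrac1{16}-\tfrac1{16}\right)\ge C_1+1.\tag{14}$$

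The operator $\mathcal L_k$ is bounded below and has compact resolvent. Its ordered eigenvalues $\zeta_i(\Omega)$ are Lipschitz functions. First-order perturbation theory on the eigenspace, with (13) and (14), gives $\zeta_i'\le-1$ almost everywhere on the set where $|\zeta_i|<N_k^{-5}$. Thus $\zeta_i$, clipped to $[-N_k^{-5},N_k^{-5}]$, is nonincreasing, and that set has measure at most $2N_k^{-5}$.

Since $\mathcal L_k\ge H-CN_k$ on $40N_k+1$ harmonics, only the lowest $CN_k^4$ eigenvalues can enter this window. The second condition in (8) therefore removes measure at most $CN_k^{-1}$. By Lemma 3 the first removes at most $2N_k^{-1/5}$. The sum over $k$ is at most $CN_0^{-1/5}\le C\varepsilon^\sigma$. $\square$

We can now finish the proof of the theorem. Along the curve, the function $\hat g(\Omega)=\|U\|^2$ is Lipschitz, uniformly in $\varepsilon$. It equals $g(m(\Omega))+O(\varepsilon^2)$, because $U^{(1)}$ is orthogonal to $\phi$. Its range therefore contains a fixed closed interval $\mathcal N$ about $g_*$. It maps the exceptional set of Lemma 6 to a set of measure $O(\varepsilon^\sigma)$.

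So for each small $\varepsilon$, and each $g\in\mathcal N$ outside a set of measure $C\varepsilon^\sigma$, there is a solution of $F(U)=0$ with $\|U\|^2=g$. By conservation of the norm, $\int|U(\tau)|^2=g$ for every $\tau$. Split $U$ into its even and odd harmonics. With $\phi$ and the mode $\xi_g=\xi_{\mu(g)}$ now evaluated at $g$, Eq. (12) gives

$$\|U_{\rm even}-\phi\|_X+|\mu-\mu(g)|+|\Omega-\lambda(g)|\le C\varepsilon^2,\qquad\|U_{\rm odd}-\varepsilon\xi_g\|_X\le C\varepsilon^3.\tag{15}$$

Let $\mathcal A$ be the set of pairs $(g,\varepsilon)$ for which a solution with these properties exists. It is relatively closed, because bounded subsets of $X$ are compact in lower-order norms, and so it is measurable. By Fubini's theorem,

$$\int_{\mathcal N}\sum_{k\ge k_0}2^k\,\big|\{\varepsilon\in[2^{-k-1},2^{-k}]:(g,\varepsilon)\notin\mathcal A\}\big|\,dg\le C\sum_{k\ge k_0}2^{-k\sigma}<\infty .$$

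For almost every $g\in\mathcal N$ the summand therefore tends to zero, and the admissible $\varepsilon$ have density one at zero. Countably many intervals $\mathcal N$ cover $(0,\infty)\setminus Z$.

It remains to read off the angle. Write $\xi_g=p\cos\tau-iq\sin\tau$. Parity and (15) give, uniformly in $\tau$,

$$\int xz|U|^2=2\varepsilon\cos\tau\int xz\,\phi p+O(\varepsilon^3),$$

$$\int(x^2-z^2)|U|^2=\int(x^2-z^2)\phi^2+O(\varepsilon^2).$$

Both integrals on the right are positive by Lemma 1. Equation (2) follows with

$$\theta_0=2\varepsilon\,\frac{\int xz\,\phi p}{\int(x^2-z^2)\phi^2}.$$

At fixed $g$ this rescaling of $\varepsilon$ preserves density one. The coefficients $u_\ell$ are real, so $\psi(0)$ is real. The shift $\tau\to\tau+\pi$ acts on $U$ as the reflection $x\to-x$. Hence $\theta(t+\pi/\Omega)=-\theta(t)$, and only odd harmonics occur. Finally, $\lambda\ge\omega_z$ gives $\Omega>\omega_z-\omega_x$ once $\Theta_g$ is restricted to small amplitudes. This proves the theorem. $\square$

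These solutions show that the undamped oscillation seen in [2] has an exact counterpart in the nonlinear theory. The cloud starts at rest in a tilted configuration and returns to it indefinitely. The lower frequency $\omega_z-\omega_x$, which marks rotational flow in the thermal gas, is absent exactly. The theorem covers the ratios $1:1:\sqrt8$ of the untilted trap in [2], and couplings arbitrarily far into the Thomas-Fermi regime.

The result concerns the zero-temperature mean-field equation. It gives no numerical bound on the allowed amplitudes, and it does not identify the exceptional couplings. The periodic orbit starts from a particular state, which need not be the suddenly rotated ground state used in experiments, and we have not proved that the orbit is stable. A single frequency is also not sufficient by itself to establish superfluidity, since an ideal condensate [6] and a hydrodynamic normal gas [1] can show one.

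A natural next step is the stability of these orbits, which would connect them with the sudden rotation of the trap. Lemmas 2–5 do not require $U$ to be close to the ground state. They may therefore also be useful at large angles, where simulations show the scissors and quadrupole modes beating against each other [6].

---

[1] D. Guéry-Odelin and S. Stringari, Phys. Rev. Lett. **83**, 4452 (1999).

[2] O. M. Maragò, S. A. Hopkins, J. Arlt, E. Hodby, G. Hechenblaikner and C. J. Foot, Phys. Rev. Lett. **84**, 2056 (2000).

[3] E. Hodby, O. M. Maragò, G. Hechenblaikner and C. J. Foot, Phys. Rev. Lett. **86**, 2196 (2001).

[4] F. Dalfovo, C. Minniti and L. P. Pitaevskii, Phys. Rev. A **56**, 4855 (1997).

[5] U. Al Khawaja and H. T. C. Stoof, Phys. Rev. A **65**, 013605 (2001).

[6] O. V. Marchukov, N. Shukla, B. Humbert, J. Arlt, J. Armstrong and A. G. Volosniev, arXiv:2604.23219.

[7] J. F. Dobson, Phys. Rev. Lett. **73**, 2244 (1994); L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

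[8] B. Grébert and L. Thomann, Commun. Math. Phys. **307**, 383 (2011).

[9] B. Grébert, arXiv:1410.8084; J. Liu, C. Qi and G. Shi, arXiv:2407.19312.

[10] B. Grébert and E. Paturel, arXiv:1603.07455.

[11] W. Craig and C. E. Wayne, Commun. Pure Appl. Math. **46**, 1409 (1993); J. Bourgain, Geom. Funct. Anal. **5**, 629 (1995).

[12] M. Berti and P. Bolle, J. Eur. Math. Soc. **15**, 229 (2013).

[13] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[14] S. Thangavelu, *Lectures on Hermite and Laguerre Expansions* (Princeton University Press, 1993), Sec. 1.5.

[15] T. Tao and V. Vu, *Additive Combinatorics* (Cambridge University Press, 2006), Chap. 2.
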